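\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of the Coker--Johannson bound for adjacent vertex distinguishing total colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A proper total colouring of a graph is adjacent vertex distinguishing if no two neighbours see the same set of colours. Coker and Johannson proved that the number of colours needed for such a colouring exceeds the total chromatic number by at most a constant. Their proof uses two rounds of random choices, the Lov\'asz Local Lemma and several concentration estimates. This note gives a short counting proof that relies on no outside result and shows that $2600$ extra colours suffice for every graph. The colours are divided into blocks, and each vertex of high degree has two edges from a single block recoloured. All the constraints on these choices then concern only two of them at a time.
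\end{abstract}

\section{Preliminaries}

\subsection{Definitions}

All graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. A \emph{proper total $k$-colouring} of $G=(V,E)$ is a map $\varphi: V\cup E\to[k]$ that takes different values on any two adjacent or incident elements. The least $k$ for which there is such a map is the \emph{total chromatic number} $\chi''(G)$. It is always larger than the maximum degree $\Delta(G)$.

\begin{definition}
The \emph{colour set} of a vertex $v$ under a proper total colouring $\varphi$ is
\[
C_\varphi(v)=\{\varphi(v)\}\cup\{\varphi(vw): w\in N(v)\}.
\]
Two vertices are \emph{distinguished} if their colour sets differ. The \emph{adjacent vertex distinguishing total chromatic number} $\chi_{at}(G)$ is the least number of colours in a proper total colouring that distinguishes the two ends of every edge.
\end{definition}

\subsection{Vertex distinguishing edge colourings}

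The corresponding question for proper edge colourings was raised by Zhang, Liu and Wang \cite{ZLW02}. They conjectured that $\Delta(G)+2$ colours are enough for connected graphs on at least six vertices. For graphs with no isolated edge and sufficiently large maximum degree, Hatami \cite{H05} obtained the bound $\Delta(G)+300$ from the Local Lemma. Joret and Lochet \cite{JL20} lowered this to $\Delta(G)+19$, by applying entropy compression to a randomised algorithm with five types of bad event.

\subsection{Total colourings}

The parameter $\chi_{at}$ is due to Zhang, Chen, Li, Yao, Lu and Wang \cite{ZC05}, as is the following conjecture.

\begin{conjecture}
Every graph $G$ satisfies $\chi_{at}(G)\leq\Delta(G)+3$.
\end{conjecture}

For ordinary total colourings, Molloy and Reed \cite{MR98} proved that
\begin{equation}\label{E:MR}
\chi''(G)\leq\Delta(G)+10^{26}
\end{equation}
when $\Delta(G)$ is sufficiently large. A recent preprint of Chen, Folz and Shan \cite{CFS26} gives $\chi''(G)\leq \Delta(G)+4$ for all graphs, and $\chi''(G)\leq\Delta(G)+2$ for large $\Delta(G)$.

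Coker and Johannson \cite{CJ12} adapted Hatami's method to show that $\chi_{at}(G)-\chi''(G)$ is bounded by an absolute constant. They choose edges at random in two rounds and analyse each round with the Local Lemma. The first round also needs binomial tail bounds and three applications of a Talagrand-type inequality. The chosen edges are then recoloured using Vizing's theorem.

\subsection{Results}

The purpose of this note is to give a simple proof of the theorem of Coker and Johannson, in the following explicit form.

\begin{theorem}\label{T:main}
Every graph $G$ satisfies
\[
\chi_{at}(G)\leq\chi''(G)+2600.
\]
\end{theorem}

Their bound in terms of the maximum degree follows, using \eqref{E:MR} when $\Delta(G)$ is large and the greedy bound $\chi''(G)\leq 2\Delta(G)+1$ otherwise.

\begin{theorem}
There is a constant $C'$ such that $\chi_{at}(G)\leq\Delta(G)+C'$ for all graphs $G$.
\end{theorem}

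Several features of the proof come from earlier work. The division of the vertices according to degree goes back to Hatami \cite{H05}, and the treatment of low degrees is that of \cite{CJ12}. The device of recolouring two edges at a vertex of high degree, so that there are quadratically many choices while each neighbour rules out only one, appears in both \cite{CJ12} and \cite{JL20}.

The difficulty with this device is that recolouring an edge $uw$ for the sake of $u$ also changes the colour set of $w$. Whether two vertices end up distinguished therefore depends on the choices of all their neighbours. The new idea here removes this dependence. The old colours are divided into a fixed number of blocks, and each block is given two new colours of its own. A vertex takes both of its edges from one block, and the pairs taken from any one block are required to be vertex-disjoint. The new colours at a vertex then reveal which block it used, and within that block its colour set is affected by its own choice alone. What remains is to find an independent transversal in a graph.

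Section \ref{S:tool} proves the standard lemma that provides this transversal. Sections \ref{S:low} and \ref{S:high} deal with the vertices of low and high degree, and Section \ref{S:proof} completes the proof and comments on the constant. Degrees are measured against the total number of colours available, which avoids any separate treatment of small $\Delta(G)$.

\begin{definition}\label{D:split}
Given a graph $G=(V,E)$ and a positive integer $K$, let
\[
V_\ell=\{v\in V: \deg(v)<K/2\}\quad\text{and}\quad V_h=V\setminus V_\ell.
\]
\end{definition}

\section{A counting tool}\label{S:tool}

Results of the following kind go back to Alon \cite{A88}. The proof, which is included for completeness, is that of Wanless and Wood \cite{WW22} and uses a counting method of Rosenfeld \cite{R20}.

\begin{lemma}\label{L:transversal}
Let $D$ be a positive integer and let $H$ be a graph with maximum degree at most $D$. If $P_1,\ldots,P_n$ are disjoint sets of at least $4D$ vertices each, then $H$ has an independent set consisting of one vertex from each $P_i$.
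\end{lemma}

\begin{proof}
Discard vertices so that $|P_i|=4D$ for all $i$. For $I\subseteq[n]$, call an independent set an \emph{$I$-transversal} if it consists of one vertex from each $P_i$ with $i\in I$. Let $f(I)$ be the number of $I$-transversals. Since $f(\emptyset)=1$, it is enough to show, by induction on $|I|$, that
\[
f(I\cup\{i\})\geq 2D\,f(I)\qquad\text{whenever } i\notin I.
\]
There are $4D\,f(I)$ ways to add a vertex of $P_i$ to an $I$-transversal. If the resulting set is not independent, then it consists of the ends of an edge from $P_i$ to some $P_j$ with $j\in I$, together with an $(I\setminus\{j\})$-transversal. There are at most $4D^2$ such edges, and $f(I\setminus\{j\})\leq f(I)/(2D)$ by induction. So at most $2D\,f(I)$ of the sets are not independent, and at least $2D\,f(I)$ are.
\end{proof}

\section{Vertices of low degree}\label{S:low}

A vertex of low degree can be dealt with by changing its own colour, as in \cite{CJ12}.

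\begin{proposition}\label{P:low}
In any proper total $K$-colouring of $G$, the vertices of $V_\ell$ can be recoloured to give a proper total $K$-colouring that distinguishes each of them from all of its neighbours. The colour sets of the vertices in $V_h$ are unchanged.
\end{proposition}

\begin{proof}
Treat the vertices $u\in V_\ell$ one at a time. Let $\psi$ be the current colouring and let $A$ be the set of colours on the edges at $u$. Say that a neighbour $v$ of $u$ \emph{excludes} a colour $c\notin A$ if $\psi(v)=c$ or $C_\psi(v)=A\cup\{c\}$. Each neighbour $v$ excludes at most one colour. Indeed, every colour it excludes lies in $C_\psi(v)\setminus A$, and if this set has two or more elements then only $\psi(v)$ can be excluded.

As $|A|+\deg(u)=2\deg(u)<K$, some colour in $[K]\setminus A$ is not excluded. Give this colour to $u$. The colouring remains proper, $u$ is now distinguished from all its neighbours, and no other colour set has changed. In particular, every pair of neighbours that was distinguished before this step is still distinguished after it.
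\end{proof}

\section{Vertices of high degree}\label{S:high}

\begin{proposition}\label{P:high}
Suppose that $G$ has a proper total $k$-colouring, and let $K=k+2600$. Then $G$ has a proper total $K$-colouring that distinguishes each vertex of $V_h$ from all of its neighbours.
\end{proposition}

Fix a proper total $k$-colouring $\varphi$ and a positive integer $t$. Put $b=\lceil k/t\rceil$ and partition $[k]$ into \emph{blocks} $B_1,\ldots,B_t$, each of size at most $b$.

\begin{definition}
A \emph{cherry of type $i$} with \emph{centre} $u$ is a two-edge path $vuw$ in $G$, regarded as a subgraph, with $\varphi(uv),\varphi(uw)\in B_i$. Its \emph{residue} is the set
\[
\bigl(C_\varphi(u)\cap B_i\bigr)\setminus\{\varphi(uv),\varphi(uw)\}.
\]
Two different cherries \emph{clash} if they have the same type and either
\begin{enumerate}[(a)]
\item they have a vertex in common, or
\item their centres are adjacent and their residues are equal.
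\end{enumerate}
\end{definition}

The first of the two lemmas below shows that it suffices to choose cherries that do not clash. The second shows that clashes are rare.

\begin{lemma}\label{L:recolour}
Let $\mathcal F$ be a family of cherries, no two of which clash. Then $G$ has a proper total $(k+2t)$-colouring $\varphi'$ that distinguishes the centre of each member of $\mathcal F$ from all of its neighbours.
\end{lemma}

\begin{proof}
Take $2t$ new colours $x_1,y_1,\ldots,x_t,y_t$. In each member of $\mathcal F$ of type $i$, recolour one edge with $x_i$ and the other with $y_i$. Cherries of different types share no edge, and by (a) members of $\mathcal F$ of the same type share no vertex. So the resulting colouring $\varphi'$ is well defined and proper.

A vertex $u$ lies in at most one member of $\mathcal F$ of type $i$. Hence $C_{\varphi'}(u)$ contains both $x_i$ and $y_i$ exactly when $u$ is the centre of such a member, and in that case $C_{\varphi'}(u)\cap B_i$ is the residue of that member.

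Now let $u$ be the centre of a member of type $i$, and suppose that a neighbour $v$ has $C_{\varphi'}(v)=C_{\varphi'}(u)$. Then $v$ is also the centre of a member of type $i$, and the two residues are equal. This is a clash of kind (b), a contradiction.
\end{proof}

\begin{lemma}\label{L:clash}
A cherry clashes with at most $9\binom b2+tb$ others.
\end{lemma}

\begin{proof}
Every vertex meets at most $b$ edges with colours in $B_i$. It is therefore the centre of at most $\binom b2$ cherries of type $i$ and an end of at most $b(b-1)$, making at most $3\binom b2$ in all. A cherry has three vertices, so it is involved in at most $9\binom b2$ clashes of kind (a).

A cherry is determined by its centre, type and residue, since these determine the colours of its two edges. So each neighbour of the centre accounts for at most one clash of kind (b), and there are at most $\Delta(G)<k\leq tb$ such neighbours.
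\end{proof}

\begin{proof}[Proof of Proposition \ref{P:high}]
Take $t=144$. Let $H$ be the graph whose vertices are the cherries, two being adjacent when they clash. By Lemma \ref{L:clash}, its maximum degree is at most
\[
D=9\binom b2+144b=\frac{9}{2}\,b(b+31).
\]
For $u\in V_h$, let $P_u$ be the set of cherries with centre $u$, and let $d_i$ be the number of edges at $u$ with colours in $B_i$. Since $k>144(b-1)$ and $2600>144\cdot 18$, the average of the $d_i$ is
\[
\frac{\deg(u)}{144}\geq\frac{k+2600}{2\cdot144}>\frac{b+17}{2}.
\]
The function $x(x-1)/2$ is convex, and increasing for $x\geq 1$, so
\[
|P_u|=\sum_{i=1}^{144}\binom{d_i}{2}\geq 72\cdot\frac{b+17}{2}\cdot\frac{b+15}{2}=18(b^2+32b+255)>4D.
\]
By Lemma \ref{L:transversal}, one cherry can be chosen from each $P_u$ so that no two of them clash. Lemma \ref{L:recolour} now gives the required colouring, as $k+2t\leq K$.
\end{proof}

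\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $K=\chi''(G)+2600$. Proposition \ref{P:high} gives a proper total $K$-colouring that distinguishes the ends of every edge inside $V_h$. Apply Proposition \ref{P:low} to it. The colour sets in $V_h$ are unchanged, and the ends of every edge meeting $V_\ell$ are now distinguished as well. Thus $\chi_{at}(G)\leq K$.
\end{proof}

The constant $2600$ was chosen to keep the proof short. Coker and Johannson remark that their calculations give the constant $84$ when $\Delta(G)\geq\exp(10^{58})$. The method above improves on this too, if one uses Haxell's theorem \cite{Hax01} that Lemma \ref{L:transversal} remains true with $2D$ in place of $4D$.

\begin{proposition}\label{P:66}
If $\Delta(G)\geq 2.3\cdot10^6$, then $\chi_{at}(G)\leq\chi''(G)+66$.
\end{proposition}

\begin{proof}
Take $k=\chi''(G)$, $t=33$, $K=k+66$ and $s=528$, so that $b\geq k/33\geq s^2/4$. Each $u\in V_h$ has degree at least $K/2>33b/2$. For each such $u$ and each block, divide the edges at $u$ with colours in that block into groups of size $s+1$, leaving over at most $s$ edges. Let $P_u$ consist of the cherries with centre $u$ whose two edges lie in the same group. Each grouped edge at $u$ lies in exactly $s$ of them, so
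\[
|P_u|\geq\frac s2\left(\frac{33b}{2}-33s\right).
\]
Let $H$ be the graph on $\bigcup_{u\in V_h}P_u$ in which two cherries are adjacent if they clash and have different centres. Among the cherries in $H$ of a given type, a vertex of $G$ is the centre of at most $bs/2$ and an end of at most $bs$. Counting as in Lemma \ref{L:clash}, the maximum degree of $H$ is at most
\[
D=bs+2\cdot\tfrac32bs+33b=4bs+33b.
\]
It follows that
\[
4(|P_u|-2D)\geq (s-264)b-66s^2=264\,(b-s^2/4)\geq0.
\]
By Haxell's theorem, one cherry can be chosen from each $P_u$ with no two clashing. Lemma \ref{L:recolour} and Proposition \ref{P:low} complete the proof.
\end{proof}

Combined with the bounds in the preprint \cite{CFS26}, Theorem \ref{T:main} gives $\chi_{at}(G)\leq\Delta(G)+2604$ for every graph, and Proposition \ref{P:66} gives $\chi_{at}(G)\leq\Delta(G)+68$ when $\Delta(G)$ is sufficiently large.

\end{document}
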